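\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\mcl}{\mathcal}
\newcommand{\tsp}{\intercal}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Pup}{\mcl P^\uparrow_1(S^D_+)}
\newcommand{\bF}{\overline F}
\newcommand{\step}[1]{\smallskip\noindent Step #1.}

\title[A short proof of the Hopf-like formula]{A short proof of the Hopf-like formula for mean-field spin glass models}
\author{Claude}
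\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider mean-field spin glasses with vector spins and a convex covariance function. Issa showed that their limit free energy, which the Parisi formula expresses as a supremum, is also an infimum over Lipschitz functions.

We give a short proof of the scalar and vector versions of this result. We take one supporting hyperplane of the limit free energy on a finite-dimensional simplex, and write down an optimal function in terms of its coefficients. No minimax theorem, infinite-dimensional duality or viscosity solution is needed.

The argument does not depend on the dimension of the spins, so it also extends the scalar formula to enriched vector models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preamble}

Fix an integer $D \ge 1$. A configuration of $N$ spins is a matrix $\sigma \in \R^{D\times N}$. Its energy is given by a centered Gaussian field $H_N$ with covariance
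\[
 \E\left[H_N(\sigma)H_N(\tau)\right] = N\xi\left(\sigma\tau^\tsp/N\right),
\]
where $\xi : \R^{D\times D} \to \R$. For a reference measure $P_N$ on $\R^{D\times N}$ and $t \ge 0$, the free energy is
\[
 \bF_N(t,\delta_0) = -\frac1N \E\log\int \exp\left(\sqrt{2t}H_N(\sigma) - Nt\xi\left(\sigma\sigma^\tsp/N\right)\right)\d P_N(\sigma).
\]
The following hypotheses are in force throughout.
\begin{enumerate}[label={\rm (H\arabic*)}]
 \item \label{H1} $P_N = P_1^{\otimes N}$, for a probability measure $P_1$ on the closed unit ball of $\R^D$.
 \item \label{H2} $\xi$ is convex on the cone $S^D_+$ of positive semi-definite matrices.
 \item \label{H3} $\xi$ is the sum of an absolutely convergent power series.
\end{enumerate}
The radius in \ref{H1} is a normalization; see Subsection~\ref{ss.normalizations}.

The space $S^D$ of symmetric matrices carries the Frobenius product $x\cdot y$, the associated norm $|x|$, and the order $x \le y \iff y-x \in S^D_+$. Let $\mcl Q$ be the set of right-continuous nondecreasing paths $q : [0,1) \to S^D_+$, and let $\mcl Q_r = \mcl Q \cap L^r$. We denote by $\Pup$ the set of laws of $q(U)$, where $q \in \mcl Q_1$ and $U$ is uniform on $[0,1)$. Each $\mu \in \Pup$ comes from a unique path $q_\mu$, and we identify functions of $\mu$ with functions of $q_\mu$. When $D=1$, the set $\Pup$ consists of all probability measures on $\R_+$ with finite mean. An integral written without a measure is over $u \in [0,1)$.

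The second argument of $\bF_N$ may be any $\mu \in \Pup$, as recalled in Section~\ref{s.enriched}. We set $\psi = \bF_1(0,\cdot)$ and $\theta(p) = p\cdot\nabla\xi(p) - \xi(p)$. The limit of $\bF_N$ was predicted by Parisi \cite{parisi} for the Sherrington--Kirkpatrick model. The prediction was proved in \cite{guerra,talagrand} and generalized in \cite{pan,panvec}. We use the version of Chen and Mourrat \cite[Proposition~8.1]{CM}.

\begin{theorem}[\cite{CM}] \label{t.parisi}
For every $p \in \mcl Q_\infty$, the path $\nabla\xi(p)$ belongs to $\mcl Q_\infty$. For every $t \ge 0$ and $q \in \mcl Q_1$, the limit $f(t,q) = \lim_{N\to+\infty}\bF_N(t,q)$ exists, and
\begin{equation} \label{e.parisi}
 f(t,q) = \sup_{p\in\mcl Q_\infty} \sP_t(q,p), \qquad \sP_t(q,p) = \psi\big(q+t\nabla\xi(p)\big) - t\int\theta(p).
\end{equation}
\end{theorem}

\subsection{Main results}

Mourrat \cite{uninverting} found a way to turn the supremum in the Parisi formula into an infimum over martingales. Issa \cite{issa} then obtained two formulas in which the infimum is over Lipschitz functions. Our purpose is to give a short proof of both.

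For $y \in S^D$, let $(t\xi)^*(y) = \sup_{p \in S^D_+}\{p\cdot y - t\xi(p)\}$. This equals $t\xi^*(y/t)$ when $t>0$. For a $1$-Lipschitz function $\chi : S^D_+ \to \R$ and $x \in S^D_+$, let
\begin{align*}
 \psi_*(\chi) &= \inf_{\nu\in\Pup}\left\{\int\chi\,\d\nu - \psi(\nu)\right\}, \\
 S_t\chi(x) &= \sup_{y\in S^D_+}\left\{\chi(x+y) - (t\xi)^*(y)\right\}.
\end{align*}
We denote by $\mcl X$ the set of $1$-Lipschitz, convex and nondecreasing functions from $S^D_+$ to $\R$.

\begin{theorem} \label{t.hopf}
For every $D \ge 1$, $t \ge 0$ and $\mu \in \Pup$, we have
\begin{equation} \label{e.hopf}
 \lim_{N\to+\infty}\bF_N(t,\mu) = \inf_{\chi\in\mcl X}\left\{\int S_t\chi\,\d\mu - \psi_*(\chi)\right\}.
\end{equation}
\end{theorem}

The case $D=1$ is \cite[Theorem~1.2]{issa}. The case $D>1$ was left open there, and we have not found it in the literature. In its place, \cite{issa} gives a truncated formula at $\mu=\delta_0$. To state it, let $\B = \{p\in S^D_+ : |p|\le1\}$ and $\mcl K_\xi = \nabla\xi(\B)$, and set
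\[
 \widetilde S_t\chi(x) = \sup_{p\in\B}\left\{\chi\big(x+t\nabla\xi(p)\big) - t\xi^*\big(\nabla\xi(p)\big)\right\}.
\]
For a closed set $\mcl K \subseteq S^D_+$, define $\psi_*^{\mcl K}$ like $\psi_*$, with the infimum restricted to measures supported in $\mcl K$.

\begin{theorem} \label{t.vector}
Let $t \ge 0$, and let $\mcl K\subseteq S^D_+$ be a closed set containing $t\mcl K_\xi$. Then
\begin{equation} \label{e.vector}
 \lim_{N\to+\infty}\bF_N(t,\delta_0) = \min_{\chi}\left\{\widetilde S_t\chi(0) - \psi_*^{\mcl K}(\chi)\right\},
\end{equation}
where $\chi$ ranges over all $1$-Lipschitz functions from $S^D_+$ to $\R$. A minimizer is the restriction to $S^D_+$ of
\begin{equation} \label{e.c}
 c_t(y) = \max_{p\in\B}\left\{p\cdot y - t\xi(p)\right\}, \qquad y \in S^D.
\end{equation}
\end{theorem}

The choice $\mcl K = t\mcl K_\xi$ gives \cite[Theorem~1.3]{issa}. That theorem is printed with $\mcl K_\xi$ in place of $t\mcl K_\xi$, but its proof reduces to $t=1$ by changing $\xi$ into $t\xi$, which produces the factor $t$. We show in Subsection~\ref{ss.normalizations} that this factor cannot be omitted in general.

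The proofs in \cite{issa} apply Fenchel--Moreau duality to $\psi$ on a space of signed measures, followed by Sion's minimax theorem. The scalar case also uses viscosity solutions in infinite dimension. The vector case uses a concave extension theorem and an approximation by strictly convex models. A second proof of the scalar formula, for compactly supported $\mu$, is contained in the work of Chen, Issa and Mourrat on multi-species models \cite[Theorem~1.4]{CIM}; see also \cite[Appendix~A]{CI}. There the Parisi formula is rewritten with an optimal transport cost, and the derivative of $\psi$ at a maximizer is shown to be a Kantorovich potential. For non-convex $\xi$, Boursier and Mourrat \cite[Theorem~10.2]{BM} establish the representation conjectured in \cite{issa} for multi-species Ising models, and Chen, Ho and Issa \cite{CHI} give a formula of a different kind for vector spins. We do not recover these multi-species or non-convex results.

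Our proof linearizes $f(t,\cdot)$ instead of $\psi$. By continuity, we may assume that $\mu$ has finitely many atoms $x_0,\dots,x_K$. The limit free energy is a concave function of their weights, so it has a supporting hyperplane at $\mu$, with coefficients $a_0,\dots,a_K$. We then check directly that
\begin{equation} \label{e.chi}
 \chi(y) = \min_{\lambda\in\Delta}\left\{\sum_{k=0}^K\lambda_k a_k + c_t\Big(y-\sum_{k=0}^K\lambda_kx_k\Big)\right\}
\end{equation}
is optimal in \eqref{e.hopf}, where $\Delta$ is the simplex of probability vectors in $\R^{K+1}$. We never mix measures carried by different chains of $S^D_+$, so it does not matter that $\Pup$ is not convex when $D>1$. For $\mu=\delta_0$ the simplex is a point and \eqref{e.chi} is $c_t$ plus a constant. Theorem~\ref{t.vector} therefore requires no concavity at all.

Several ingredients are borrowed. The proof of concavity is the stochastic control argument of Auffinger and Chen \cite{AC} (see also \cite{JT}, and \cite{chen} for vector spins), which we apply to the $N$-spin system viewed as a single vector spin. Lemma~\ref{l.comparison} is a form of the Hopf--Lax bound on the cone of paths \cite{CX}. The function \eqref{e.chi} is the convex envelope of $y \mapsto \min_k\{a_k+c_t(y-x_k)\}$, which is the usual potential of semi-discrete optimal transport. The link between convex potentials and barycenters is familiar from weak transport \cite{GRST}.

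\subsection{Organization of the paper}

Section~\ref{s.enriched} defines the enriched free energy and lists the standard facts that we use besides Theorem~\ref{t.parisi}. Section~\ref{s.properties} contains two lemmas. We prove Theorem~\ref{t.hopf} in Section~\ref{s.hopf} and Theorem~\ref{t.vector} in Section~\ref{s.vector}. Section~\ref{s.interpretation} comments on the statements. No result of \cite{issa} or \cite{CIM} is used.

\section{The enriched free energy} \label{s.enriched}

Let $x_0\le\dots\le x_K$ be distinct points of $S^D_+$, and let $x_{-1}=0$. For $\lambda\in\Delta$, we write
\begin{equation} \label{e.mu.lambda}
 \mu_\lambda = \sum_{k=0}^K\lambda_k\delta_{x_k}, \qquad \zeta_k = \sum_{j<k}\lambda_j, \qquad A_k = (2x_k-2x_{k-1})^{1/2}.
\end{equation}
Suppose that all the $\lambda_k$ are positive. Let $(v_\alpha)_{\alpha\in\N^K}$ be the Poisson--Dirichlet cascade with parameters $\zeta_1<\dots<\zeta_K$ \cite[Section~2.3]{pan}. Attach to each vertex $\beta$ of the underlying tree a standard Gaussian $z_\beta\in\R^{D\times N}$, all these objects and $H_N$ being independent. With $\alpha|_k$ denoting the ancestor of $\alpha$ at depth $k$, the enriched free energy is
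\[
 \bF_N(t,\mu_\lambda) = -\frac1N\E\log\sum_{\alpha\in\N^K}v_\alpha\exp\Phi\Big(\sum_{k=0}^KA_kz_{\alpha|_k}\Big),
\]
where, for $w \in \R^{D\times N}$,
\[
 \Phi(w) = \log\int\exp\left(\sqrt{2t}H_N(\sigma)-Nt\xi\left(\sigma\sigma^\tsp/N\right)+w\cdot\sigma-x_K\cdot\sigma\sigma^\tsp\right)\d P_N(\sigma).
\]
The cascade can be integrated out \cite[Theorem~2.9]{pan}. Let $z$ be a standard Gaussian in $\R^{D\times N}$ independent of $H_N$, and let $\E_z$ be the average over $z$ alone. Set $\Phi_K(\zeta,w)=\Phi(w)$ and, for $1\le k\le K$,
\begin{equation} \label{e.recursion}
 \Phi_{k-1}(\zeta,w) = \frac1{\zeta_k}\log\E_z\exp\big(\zeta_k\Phi_k(\zeta,w+A_kz)\big).
\end{equation}
Then
\begin{equation} \label{e.cascade}
 \bF_N(t,\mu_\lambda) = -\frac1N\E\,\Phi_0(\zeta,A_0z).
\end{equation}

We use two regularity properties, which come from Gaussian integration by parts \cite[Propositions~3.1 and~5.1, Corollary~5.2]{CM}. The first is
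\begin{equation} \label{e.lip}
 |\bF_N(t,q)-\bF_N(t,q')| \le |q-q'|_{L^1}.
\end{equation}
Since step paths are dense in $\mcl Q_1$, this defines $\bF_N(t,\cdot)$ on all of $\mcl Q_1$. The same bound holds for $\psi$ and $f(t,\cdot)$. The second is that $\psi$ is Fr\'echet differentiable on $\mcl Q_2$, with derivative in the set $\mcl Q_{\le1}$ of paths of $\mcl Q$ with values in $\B$. By the mean value theorem, for all $q,q'\in\mcl Q_\infty$,
\begin{equation} \label{e.mvt}
 \psi(q')-\psi(q) = \int p\cdot(q'-q) \quad\text{for some } p\in\mcl Q_{\le1}.
\end{equation}

We also use the Bou\'e--Dupuis formula \cite{BD}, in the version of \cite{HW} that allows unbounded functions. If $W$ is a standard Brownian motion in $\R^n$ and $g:\R^n\to\R$ is Lipschitz, then
\begin{equation} \label{e.BD}
 \log\E e^{g(W_1)} = \sup_h\E\left[g\Big(W_1+\int_0^1h_s\,\d s\Big)-\frac12\int_0^1|h_s|^2\,\d s\right],
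\end{equation}
where $h$ ranges over progressively measurable processes with $\E\int_0^1|h_s|^2\,\d s<+\infty$.

Finally, we record two elementary facts. The function $c_t$ in \eqref{e.c} is convex, nondecreasing and $1$-Lipschitz on $S^D$, because it is a maximum of affine functions with slopes in $\B$. By \ref{H2}, the supremum defining $(t\xi)^*(t\nabla\xi(p))$ is reached at $p$. Hence
\begin{equation} \label{e.theta}
 c_t\le(t\xi)^*, \qquad\text{and}\qquad (t\xi)^*\big(t\nabla\xi(p)\big) = t\theta(p) \quad\text{for } p\in S^D_+.
\end{equation}

\section{Two properties of the free energy} \label{s.properties}

\subsection{Comparison with the initial condition}

\begin{lemma} \label{l.comparison}
For every $t\ge0$ and $q,q'\in\mcl Q_\infty$, there exists $p\in\mcl Q_{\le1}$ such that
\[
 \psi(q') \le \sP_t(q,p)+\int\big(p\cdot(q'-q)-t\xi(p)\big).
\]
\end{lemma}

\begin{proof}
The set $\mcl Q_{\le1}$ is convex. By Helly's selection theorem, it is sequentially compact for almost everywhere convergence. We can therefore choose $p\in\mcl Q_{\le1}$ maximizing the integral in the statement. Let $r=q'-q-t\nabla\xi(p)$. The first-order condition at $p$ reads $\int p'\cdot r\le\int p\cdot r$ for every $p'\in\mcl Q_{\le1}$. Together with \eqref{e.mvt}, this gives
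\[
 \psi(q')-\psi\big(q+t\nabla\xi(p)\big) \le \int p\cdot r = \int\big(p\cdot(q'-q)-t\xi(p)\big)-t\int\theta(p). \qedhere
\]
\end{proof}

\subsection{Concavity in the weights}

\begin{lemma} \label{l.concave}
For fixed $t \ge 0$ and $x_0\le\dots\le x_K$, the function $\lambda\mapsto f(t,\mu_\lambda)$ is concave on $\Delta$.
\end{lemma}

\begin{proof}
Fix $N$ and a realization of $H_N$. The function $\Phi$ is convex and Lipschitz, and \eqref{e.recursion} shows that every $\Phi_k$ is Lipschitz in $w$. Applying \eqref{e.BD} with the control written as $\zeta_kh$, we get
\[
 \Phi_{k-1}(\zeta,w) = \sup_h\E_W\left[\Phi_k\Big(\zeta,\,w+A_kW_1+\zeta_kA_k\int_0^1h_s\,\d s\Big)-\frac{\zeta_k}2\int_0^1|h_s|^2\,\d s\right].
\]
For fixed $h$, the arguments of $\Phi_k$ and the last term are affine in $(\zeta,w)$. By backward induction on $k$, every $\Phi_k$ is thus jointly convex in $(\zeta,w)$. Since $\zeta$ is linear in $\lambda$, \eqref{e.cascade} shows that $\lambda\mapsto\bF_N(t,\mu_\lambda)$ is concave on the relative interior of $\Delta$. By \eqref{e.lip} it is concave on $\Delta$, and we let $N\to+\infty$.
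\end{proof}

\section{The Hopf-like formula} \label{s.hopf}

\begin{proof}[Proof of Theorem~\ref{t.hopf}]
Let $g(\mu)$ denote the right side of \eqref{e.hopf}.

\step{1} We show that $f(t,\mu)\le g(\mu)$, and reduce the converse to finitely supported $\mu$.

Let $\chi\in\mcl X$. The function $S_t\chi$ is finite, since $(t\xi)^*(y)\ge|y|-t\max_\B\xi$ on $S^D_+$ and $(t\xi)^*$ is finite at $t\nabla\xi(0)$. It is $1$-Lipschitz as a supremum of $1$-Lipschitz functions. For $p\in\mcl Q_\infty$, the definition of $\psi_*$ and \eqref{e.theta} give
\[
 \sP_t(q_\mu,p) \le \int\Big(\chi\big(q_\mu+t\nabla\xi(p)\big)-t\theta(p)\Big)-\psi_*(\chi) \le \int S_t\chi\,\d\mu-\psi_*(\chi).
\]
Hence $f(t,\mu)\le g(\mu)$ by \eqref{e.parisi}. Moreover, $g(\mu)\le g(\mu')+|q_\mu-q_{\mu'}|_{L^1}$ for all $\mu,\mu'$. In view of \eqref{e.lip}, it remains to prove that $g(\mu)\le f(t,\mu)$ when $\mu$ has finite support.

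\step{2} For such a measure $\mu$, we construct $\chi\in\mcl X$ with $\int S_t\chi\,\d\mu\le f(t,\mu)$.

Write $\mu=\mu_m$ as in \eqref{e.mu.lambda}, with all the $m_k$ positive. The concave function of Lemma~\ref{l.concave} has a supporting hyperplane at $m$, which lies in the relative interior of $\Delta$. As affine functions on $\Delta$ are linear, there exists $a\in\R^{K+1}$ such that
\begin{equation} \label{e.support}
 f(t,\mu_\lambda)\le\lambda\cdot a \quad\text{for every }\lambda\in\Delta, \qquad f(t,\mu)=m\cdot a.
\end{equation}
Define $\chi$ by \eqref{e.chi}. The expression minimized there is jointly convex in $(y,\lambda)$, and it is nondecreasing and $1$-Lipschitz in $y$. So $\chi\in\mcl X$. Taking for $\lambda$ the $k$-th vertex of $\Delta$ gives
\[
 \chi(x_k+y)\le a_k+c_t(y)\le a_k+(t\xi)^*(y).
\]
Thus $S_t\chi(x_k)\le a_k$, and $\int S_t\chi\,\d\mu\le m\cdot a=f(t,\mu)$.

\step{3} We show that $\psi_*(\chi)\ge0$, which completes the proof.

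By density, it suffices to prove that $\psi(q')\le\int\chi(q')$ for every step path $q'\in\mcl Q$. Choose a step function $\lambda:[0,1)\to\Delta$ such that $\lambda(u)$ is a minimizer in \eqref{e.chi} for $y=q'(u)$. Set
\[
 b(u)=\sum_{k=0}^K\lambda_k(u)x_k, \qquad \bar\lambda=\int\lambda, \qquad q=q_{\mu_{\bar\lambda}}.
\]
We claim that the following rearrangement inequality holds:
\begin{equation} \label{e.rearrangement}
 \int p\cdot b\le\int p\cdot q \qquad\text{for every }p\in\mcl Q_{\le1}.
\end{equation}
Indeed, let $\Lambda_k=\sum_{j\ge k}\lambda_j$ and $s_k=1-\int\Lambda_k$, so that
\[
 b=\sum_{k=0}^K\Lambda_k\,(x_k-x_{k-1}), \qquad q=\sum_{k=0}^K\mathbf 1_{[s_k,1)}\,(x_k-x_{k-1}).
\]
The function $\mathbf 1_{[s_k,1)}-\Lambda_k$ has integral zero, is nonpositive before $s_k$, and is nonnegative after $s_k$. Its integral against the nondecreasing function $p\cdot(x_k-x_{k-1})$ is therefore nonnegative. Summing over $k$ gives \eqref{e.rearrangement}.

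Now take $p$ from Lemma~\ref{l.comparison}. By \eqref{e.parisi} and \eqref{e.support}, we have $\sP_t(q,p)\le f(t,\mu_{\bar\lambda})\le\bar\lambda\cdot a$. Using \eqref{e.rearrangement} and then the definition of $c_t$, we conclude that
\begin{align*}
 \psi(q') &\le \bar\lambda\cdot a+\int\big(p\cdot(q'-q)-t\xi(p)\big) \\
 &\le \int\big(\lambda\cdot a+p\cdot(q'-b)-t\xi(p)\big) \\
 &\le \int\big(\lambda\cdot a+c_t(q'-b)\big) = \int\chi(q'). \qedhere
\end{align*}
\end{proof}

\section{The truncated formula for vector models} \label{s.vector}

\begin{proof}[Proof of Theorem~\ref{t.vector}]
Lemma~\ref{l.comparison} with $q=0$ shows that, for every $q'\in\mcl Q_\infty$,
\begin{equation} \label{e.origin}
 \psi(q')-\int c_t(q') \le \sup_{p\in\mcl Q_{\le1}}\sP_t(0,p) \le f(t,\delta_0).
\end{equation}

\step{1} We show that $f(t,\delta_0)\le\widetilde S_t\chi(0)-\psi_*^{\mcl K}(\chi)$ for every $1$-Lipschitz $\chi$.

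For $p'\in\mcl Q_\infty$ and $q'=t\nabla\xi(p')$, the left side of \eqref{e.origin} is at least $\sP_t(0,p')$, by \eqref{e.theta}. So the supremum in \eqref{e.parisi} at $q=0$ can be restricted to $\mcl Q_{\le1}$, a fact also found in \cite[Corollary~8.7]{CM}. For $p\in\mcl Q_{\le1}$, the path $t\nabla\xi(p)$ takes values in $\mcl K$. Since $\xi^*(\nabla\xi(p))=\theta(p)$, we obtain
\[
 \sP_t(0,p) \le \int\Big(\chi\big(t\nabla\xi(p)\big)-t\theta(p)\Big)-\psi_*^{\mcl K}(\chi) \le \widetilde S_t\chi(0)-\psi_*^{\mcl K}(\chi).
\]

\step{2} We show that the reverse inequality holds for $\chi=c_t$.

We have $\widetilde S_tc_t(0)\le0$ by \eqref{e.theta}. By density, \eqref{e.origin} holds for every $q'\in\mcl Q_1$, so $-\psi_*^{\mcl K}(c_t)\le f(t,\delta_0)$. Adding these two bounds gives the claim.
\end{proof}

The same proof applies if the infimum defining $\psi_*^{\mcl K}$ is restricted further to the laws of $t\nabla\xi(p(U))$ with $p\in\mcl Q_{\le1}$. This is the variant used in \cite[Sections~5 and~6]{issa}.

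\section{Interpretations of the main results} \label{s.interpretation}

\subsection{The role of concavity}

The function $f$ solves a Hamilton--Jacobi equation with initial condition $\psi$ \cite[Theorem~1.1]{CM}. In \cite{issa}, formula \eqref{e.hopf} is read as saying that $f$ is the lower envelope of the solutions issued from affine functions above $\psi$. Our proof goes in the opposite direction of time. It starts from an affine function touching $f(t,\cdot)$ at $\mu$, and \eqref{e.chi} carries it back to an affine function above $\psi$. Some form of Lemma~\ref{l.concave} is unavoidable for Theorem~\ref{t.hopf}, because the right side of \eqref{e.hopf} is an infimum of affine functions of $\mu$. In contrast, Theorem~\ref{t.vector} is a direct rewriting of the Parisi formula.

\subsection{Normalizations} \label{ss.normalizations}

In \cite{issa}, the measure $P_1$ is only said to have compact support, but the proofs use that $\psi$ is $1$-Lipschitz. The statements do need such a normalization. For instance, if $D=1$ and $P_1$ is uniform on $\{-2,2\}$, then $\psi(\delta_x)=4x-O(\sqrt x)$, and $\psi_*(\chi)=-\infty$ for every $1$-Lipschitz $\chi$. If $P_1$ is supported in the ball of radius $\rho$, then rescaling the spins shows that Theorems~\ref{t.hopf} and~\ref{t.vector} hold with $\rho^2$-Lipschitz functions and with $\rho^2\B$ in place of $\B$.

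The convention $\xi(0)=0$ of \cite{CM} is not needed, since a constant term in $\xi$ adds $t\xi(0)$ to both sides of \eqref{e.parisi}.

Finally, \eqref{e.vector} can fail for $\mcl K=\mcl K_\xi$. Take $D=1$, $\xi(x)=x^2$ and $P_1$ uniform on $\{-1,1\}$, so that $\mcl K_\xi=[0,2]$. The choice $\chi=0$, together with $\psi(\delta_0)=0$ and \eqref{e.lip}, bounds the right side of \eqref{e.vector} by $2$ for every $t$. On the other hand, the bound $\E\max_{\sigma\in\{-1,1\}^N}H_N(\sigma)\le N\sqrt{2\log2}$ gives $\bF_N(t,\delta_0)\ge t-2\sqrt{t\log2}$, which exceeds $2$ for $t\ge9$.

\end{document}
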